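\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{On Sidon sets in vector spaces of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. A subset of $\F_p^n$ is a Sidon set if a sum of two of
its elements determines the summands. The maximum size of such a set is
$p^{n/2}$ for even $n$ and is unknown for odd $n$.
In this note we improve the lower bound for every fixed $p$ and all large odd $n$.
For $p=3$ we obtain $\lfloor(3^{(n+1)/4}+1)^2/3\rfloor$, where Huang, Tait and Won
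had $3^{(n-1)/2}+1$.
For every $p$, hyperplane sections of conics give
$p^{(n-1)/2}+(\kappa_p-o(1))p^{(n+1)/4}$ with an explicit constant $\kappa_p$,
which is best possible for these sections.
For $n\equiv1\bmod4$ and large $p$, a second construction increases the
second term by a factor of order $\sqrt p$.
We do not improve the leading term, so the asymptotic size remains open.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}
Primary: 11B13, 05B10. Secondary: 11L05.

\section{Introduction}

How many vectors can be chosen in a finite vector space if different pairs must
have different sums? For integers, this question goes back to Sidon \cite{Sidon}
and to Erd\H{o}s and Tur\'an \cite{ET}. For other groups it was taken up by Babai
and S\'os \cite{BS}. Throughout this note, $p$ is an odd prime.

\begin{defn}
A set $M\subseteq\F_p^n$ is a \emph{Sidon set} if $a+b=c+d$ with $a,b,c,d\in M$
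implies $\{a,b\}=\{c,d\}$. We write $s(p,n)$ for the maximum size of a Sidon set
in $\F_p^n$.
\end{defn}

Ordered pairs of distinct elements of a Sidon set have different non-zero
differences. Therefore
\begin{equation}\label{eq:trivial}
|M|(|M|-1)\le p^n-1 .
\end{equation}
If $n$ is even and $q=p^{n/2}$, then the parabola $\{(x,x^2):x\in\F_q\}$ is a
Sidon set, and \eqref{eq:trivial} shows that $s(p,n)=p^{n/2}$.

For odd $n$ the situation is different. If $n$ is fixed and $p$ is large, Sidon
sets in integer boxes \cite{Cil} give about $(p/2)^{n/2}$ points. We are
interested in fixed $p$ and growing $n$. In this range a parabola in a hyperplane,
which has $p^{(n-1)/2}$ points, is much larger.

The case $p=3$ has received the most attention, because Sidon sets in $\F_3^n$ are
the sets in which any four points are affinely independent, the so-called
$2$-caps. Huang, Tait and Won showed that $s(3,3)=5$, $s(3,5)=13$ and
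$s(3,7)\ge33$, and they gave the following general bounds.

\begin{prop}[\cite{HTW}]\label{prop:HTW}
For odd $n$ we have $3^{(n-1)/2}+1\le s(3,n)\le\lceil3^{n/2}\rceil$.
\end{prop}

The open problem is to close the gap between $p^{(n-1)/2}$ and $p^{n/2}$.
We fall short of this. What we prove is that $s(p,n)$ exceeds $p^{(n-1)/2}$ by an
amount that is exponential in $n$.

Our first construction intersects a conic with a hyperplane that contains
unusually many of its points. Czerwinski and Pott \cite{CP} used such hyperplanes
to construct large binary Sidon sets, in particular from the inverse function. In
odd characteristic the conics with large character sums are not Sidon sets, but
their sections with hyperplanes that miss the origin are. Moreover, the size of a
section depends on $(p-1)/2$ Kloosterman sums, which have to be controlled
simultaneously.

In Section~\ref{sec:hyper} we describe these sections, and in
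Section~\ref{sec:kloost} we collect what we need about Kloosterman sums.
In Section~\ref{sec:conics} we determine the largest sections, exactly for $p=3$
and asymptotically for every $p$. Section~\ref{sec:layers} contains the second
construction, which is elementary. Section~\ref{sec:summary} compares the bounds.

\section{Sidon sets in hyperplanes}\label{sec:hyper}

Let $q=p^m$. We consider the hyperbola and the circle
\[
H=\{(x,x^{-1}):x\in\F_q^*\}\subseteq\F_q^2,
\qquad
C=\{z\in\F_{q^2}:z^{q+1}=1\}.
\]
They have $q-1$ and $q+1$ points, and we regard both as subsets of $\F_p^{2m}$.
The following property is well known. In the terminology of \cite{FFK}, it says
that $H$ and $C$ are symmetric Sidon sets.

\begin{prop}\label{prop:sym}
Let $T\in\{H,C\}$ and let $a,b,c,d\in T$ satisfy $a+b=c+d\ne0$. Then
$\{a,b\}=\{c,d\}$.
\end{prop}
\begin{proof}
For $T=H$, let $x,y,z,w$ be the first coordinates of $a,b,c,d$. For $T=C$, let
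them be the four elements themselves. In both cases
\[
x+y=z+w\qquad\text{and}\qquad x^{-1}+y^{-1}=z^{-1}+w^{-1},
\]
where for $C$ the second equation is the $q$-th power of the first. Since
$a+b\ne0$, we have $x+y\ne0$. Dividing the two equations gives $xy=zw$. Thus
$\{x,y\}$ and $\{z,w\}$ are the roots of the same quadratic polynomial.
\end{proof}

\begin{cor}\label{cor:section}
Let $T\in\{H,C\}$ and let $\lambda\colon\F_p^{2m}\to\F_p$ be a non-zero linear
form. Then
\[
s(p,2m-1)\ge|T\cap\lambda^{-1}(1)|.
\]
\end{cor}
\begin{proof}
If $\lambda(a)=\lambda(b)=1$, then $\lambda(a+b)=2$ and hence $a+b\ne0$. By
Proposition~\ref{prop:sym}, the section $T\cap\lambda^{-1}(1)$ is a Sidon set.
A translation moves it into $\ker\lambda\cong\F_p^{2m-1}$.
\end{proof}

\section{Kloosterman sums}\label{sec:kloost}

Let $\Tr\colon\F_q\to\F_p$ be the trace, $\omega=e^{2\pi i/p}$ and
$\psi(x)=\omega^{\Tr(x)}$. The \emph{Kloosterman sum} at $b\in\F_q^*$ is
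\[
K(b)=\sum_{x\in\F_q^*}\psi(x+bx^{-1}).
\]
It is real, and Weil's bound states that $|K(b)|\le2\sqrt q$.

Given $b\in\F_q^*$, choose $a\in\F_{q^2}$ with $a^{q+1}=b$ and put
\[
H_b=\{(x,y)\in H:\Tr(x+by)=1\},\qquad
C_b=\{z\in C:\Tr(az+(az)^q)=1\}.
\]
Corollary~\ref{cor:section} applies to both sets.

\begin{prop}\label{prop:size}
We have
\[
|H_b|=\frac{q-1+E(b)}{p}\qquad\text{and}\qquad|C_b|=\frac{q+1-E(b)}{p},
\]
where
\[
E(b)=2\sum_{j=1}^{(p-1)/2}\cos\Bigl(\frac{2\pi j}{p}\Bigr)K(j^2b).
\]
\end{prop}
\begin{proof}
For every set $T$ and every linear form $\lambda$, orthogonality of characters
gives
\begin{equation}\label{eq:orth}
|T\cap\lambda^{-1}(1)|
=\frac{|T|}{p}+\frac1p\sum_{j=1}^{p-1}\omega^{-j}\sum_{t\in T}\omega^{j\lambda(t)} .
\end{equation}
For $H_b$, the substitution $x\mapsto x/j$ shows that the inner sum is $K(j^2b)$.

For $C_b$ we use the identity
\begin{equation}\label{eq:circle}
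\sum_{w^{q+1}=b}\psi(w+w^q)=-K(b).
\end{equation}
To see it, fix $y\in\F_q$. We count the $x\in\F_q^*$ with $x+bx^{-1}=y$, and the
$w\in\F_{q^2}$ with $w^{q+1}=b$ and $w+w^q=y$. The two counts are $(2,0)$, $(1,1)$
or $(0,2)$, according to whether $X^2-yX+b$ has two, one or no roots in $\F_q$.
Hence $K(b)$ and the left side of \eqref{eq:circle} add up to
$2\sum_y\psi(y)=0$. Applying \eqref{eq:circle} to $j^2b$ shows that the inner sum
for $C_b$ is $-K(j^2b)$.

In both cases it remains to combine the terms $j$ and $p-j$.
\end{proof}

For $p=3$ only one Kloosterman sum occurs, and its values are known.

\begin{prop}[Katz and Livn\'e \cite{KL}]\label{prop:KL}
Let $q=3^m$. The values of $K$ on $\F_q^*$ are exactly the integers
$k\equiv-1\bmod3$ with $|k|<2\sqrt q$.
\end{prop}

For larger $p$ we need the sums in $E(b)$ to be independent. This is a standard
consequence of the work of Deligne and Katz. We include the argument, since we
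need it with $p$ fixed and $m\to\infty$.

\begin{prop}\label{prop:indep}
Fix $p$, let $r=(p-1)/2$, and let $e_1,\dots,e_r\in\{\pm1\}$ and $\delta>0$. For
every sufficiently large $m$ there is a $b\in\F_q^*$ such that
\[
e_jK(j^2b)\ge(2-\delta)\sqrt q\qquad\text{for }j=1,\dots,r.
\]
\end{prop}
\begin{proof}
We use three facts about lisse $\ell$-adic sheaves on $\mathbb G_m$ over $\F_p$,
where $\ell\ne p$.
\begin{enumerate}
\item There is a sheaf $\mathcal K$ of rank $2$, pure of weight $0$, whose
Frobenius trace at $b\in\F_q^*$ is $-K(b)/\sqrt q$ for every $m$. Its geometric
and arithmetic monodromy groups are $\SL_2$, and its local monodromy at $0$ is
unipotent \cite{KatzGKM}.
\item Suppose that $\mathcal F_1,\dots,\mathcal F_r$ have rank $2$ and geometric
monodromy group $\SL_2$. If no $\mathcal F_i$ is geometrically isomorphic to a
rank one twist of an $\mathcal F_j$ with $j\ne i$, then their direct sum has
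geometric monodromy group $\SL_2^r$. This is the Goursat--Kolchin--Ribet
criterion \cite[Proposition 1.8.2]{KatzESDE}.
\item If a sheaf is pure of weight $0$ and both its monodromy groups are
$\SL_2^r$, then its Frobenius classes at the points of $\F_q^*$ become
equidistributed in the conjugacy classes of $\mathrm{SU}(2)^r$, for the Haar
measure, as $m\to\infty$. This is Deligne's theorem, see
\cite[Chapter 3]{KatzGKM}.
\end{enumerate}

Let $\mathcal F_j$ be the pullback of $\mathcal K$ under $b\mapsto j^2b$. Suppose
that $\mathcal F_i\cong\mathcal F_j\otimes\mathcal L$ geometrically, where $i\ne j$
and $\mathcal L$ has rank one. Comparing determinants shows that
$\mathcal L^{\otimes2}$ is geometrically trivial. As $p$ is odd, $\mathcal L$ is
geometrically either trivial or the quadratic Kummer sheaf. The second case is
impossible, because $\mathcal F_i$ and $\mathcal F_j$ are both unipotent at $0$.

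Thus $\mathcal F_i$ and $\mathcal F_j$ are geometrically isomorphic. They are also
geometrically irreducible, so their trace functions on $\F_q^*$ differ by a
constant factor of modulus $1$. On the other hand, for $\mu\in\F_q^*$ we have
\[
\sum_{b\in\F_q^*}K(\mu b)K(b)
=q\sum_{y\in\F_q^*}\psi((1-\mu)y)-1
=\begin{cases}q^2-q-1&\text{for }\mu=1,\\-q-1&\text{for }\mu\ne1.\end{cases}
\]
Since $i^2\ne j^2$ in $\F_p$ and $q\ge5$, this is a contradiction.

By (b), the geometric monodromy group of
$\mathcal F_1\oplus\dots\oplus\mathcal F_r$ is $\SL_2^r$. By (a), the arithmetic
group is contained in $\SL_2^r$, so the two groups agree. The required
inequalities hold on a non-empty open set of conjugacy classes, and (c) completes
the proof.
\end{proof}

\section{New construction from conics}\label{sec:conics}

We begin with the ternary case, where the result is exact.

\begin{thm}\label{thm:ternary}
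For every odd $n$ there is a Sidon set in $\F_3^n$ of size
\[
\Bigl\lfloor\tfrac13\bigl(3^{(n+1)/4}+1\bigr)^2\Bigr\rfloor .
\]
\end{thm}
\begin{proof}
Write $n=2m-1$ and $q=3^m$. Here $E(b)=-K(b)$, so Proposition~\ref{prop:size}
gives $3|C_b|=q+1+K(b)$. By Proposition~\ref{prop:KL}, this number runs through
all multiples of $3$ strictly between $(\sqrt q-1)^2$ and $(\sqrt q+1)^2$. The
upper end is irrational for odd $m$ and congruent to $1$ modulo $3$ for even $m$.
Hence the largest value of $|C_b|$ is $\lfloor(\sqrt q+1)^2/3\rfloor$. Now apply
Corollary~\ref{cor:section}.
\end{proof}

For $p=3$, the points of $C$, taken up to sign, are the columns of a parity-check
matrix of the double-error-correcting code of Gashkov and Sidel'nikov \cite{GS}.
The Sidon set in Theorem~\ref{thm:ternary} is the support of a dual code word of
maximum weight.

For general $p$ we put
\[
\kappa_p=\frac2p\left(\frac1{\sin(\pi/(2p))}-1\right).
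\]
Thus $\kappa_3=2/3$ and $\kappa_5=2/\sqrt5$, and always
$4/\pi-2/p<\kappa_p<4/\pi$.

\begin{thm}\label{thm:general}
Fix $p$ and let $n=2m-1$ tend to infinity. The largest of the sets $H_b$ and $C_b$
has size $p^{(n-1)/2}+(\kappa_p+o(1))p^{(n+1)/4}$. In particular,
\[
s(p,n)\ge p^{(n-1)/2}+(\kappa_p-o(1))\,p^{(n+1)/4}.
\]
\end{thm}
\begin{proof}
Let $r=(p-1)/2$. The value $|\cos(\pi j/p)|$ depends only on $j$ modulo $p$, and
doubling permutes the residues modulo $p$. Therefore
\[
1+2\sum_{j=1}^{r}\Bigl|\cos\frac{2\pi j}{p}\Bigr|
=\sum_{j=-r}^{r}\cos\frac{\pi j}{p}=\frac1{\sin(\pi/(2p))}.
\]
Together with Weil's bound, this gives $|E(b)|\le p\kappa_p\sqrt q$ for all $b$.

Conversely, let $e_j$ be the sign of $\cos(2\pi j/p)$. For every $\delta>0$ and all
large $m$, Proposition~\ref{prop:indep} provides a $b$ with
$E(b)\ge(1-\delta/2)p\kappa_p\sqrt q$. The theorem follows from
Proposition~\ref{prop:size} and Corollary~\ref{cor:section}.
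\end{proof}

\begin{rem}
One may also intersect the parabola, or the graph of another planar function on
$\F_q$, with a hyperplane. All non-trivial character sums of such a graph have
modulus at most $\sqrt q$. As in \eqref{eq:orth}, every section has at most
$q/p+(1-1/p)\sqrt q$ points. Since $\kappa_p>1-1/p$ for $p\ge5$, these sections are
smaller than those of Theorem~\ref{thm:general} once $m$ is large.
\end{rem}

\section{A construction with two layers}\label{sec:layers}

In this section $n=4k+1$ with $k\ge1$, and $q=p^{2k}$. We identify $\F_p^n$ with
$\F_q^2\times\F_p$ and call the last coordinate of a point its \emph{layer}.

A parabola in a single layer uses every non-vertical difference in that layer,
which leaves little room for further points. We therefore distribute the parabola
over the layers $0$ and $1$ so that each chord with slope in $\F_p$ joins
different layers. This frees $p$ directions, and we place smaller Sidon sets along
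them.

Let $L$ be the set of odd integers $\ell$ with $p/4+1<\ell<p/2$, and let $h=|L|$.
Then $h\ge(p-12)/8$.

\begin{prop}\label{prop:layers}
For $\ell,\ell',\ell''\in L$, the following hold modulo $p$.
\begin{enumerate}
\item $\ell\notin\{-1,0,1,2\}$.
\item $\ell+\ell'\notin\{0,1,2\}$.
\item $\ell+\ell'-\ell''\notin\{0,1\}$.
\item If $\ell-\ell'\in\{-1,0,1\}$, then $\ell=\ell'$.
\end{enumerate}
\end{prop}
\begin{proof}
As integers, $3\le\ell<p/2$, $6\le\ell+\ell'<p$ and $2<\ell+\ell'-\ell''<p$. The
integer $\ell-\ell'$ is even and has absolute value less than $p/4$.
\end{proof}

\begin{thm}\label{thm:layers}
For every $k\ge1$ we have
\[
s(p,4k+1)\ge p^{2k}+h\,p^k-h^4-p .
\]
\end{thm}
\begin{proof}
Negation has no fixed point on the non-zero cosets of $\F_p$ in $\F_q$. Hence there
is a map $\varepsilon\colon\F_q\setminus\F_p\to\{0,1\}$ that is constant on these
cosets and satisfies $\varepsilon(-x)=1-\varepsilon(x)$. It has the property
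\begin{equation}\label{eq:colour}
x+y\in\F_p\quad\Longrightarrow\quad\varepsilon(x)\ne\varepsilon(y).
\end{equation}
Let $S$ be a Sidon set of size $p^k$ in $\F_q\cong\F_p^{2k}$. For $\ell\in L$,
choose $v_\ell\in\F_q^2$ uniformly and independently at random. Put
\begin{align*}
M_0&=\{(x,x^2,\varepsilon(x)):x\in\F_q\setminus\F_p\},\\
M_\ell&=\{((s,\ell s)+v_\ell,\ \ell):s\in S\}\qquad(\ell\in L).
\end{align*}
These sets lie in different layers, so their union $M$ has $q-p+hp^k$ elements.

Let $a+b=c+d$ with $a,b,c,d\in M$. We distinguish cases according to the number of
terms that lie in $M_0$.

If all four terms lie in $M_0$, the solution is trivial, because the parabola is a
Sidon set. Exactly three terms in $M_0$ contradict
Proposition~\ref{prop:layers}(a), and exactly one term contradicts (c). Exactly two
terms, both on the same side of the equation, contradict (b).

Suppose next that exactly two terms lie in $M_0$ and that they are on different
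sides. We may assume that $a=(x,x^2,\varepsilon(x))$ and
$c=(y,y^2,\varepsilon(y))$. By (d), the points $b$ and $d$ lie in the same set
$M_\ell$, and $\varepsilon(x)=\varepsilon(y)$. Now $a-c=d-b$ gives
$x^2-y^2=\ell(x-y)$. If $x\ne y$, then $x+y=\ell\in\F_p$, contrary to
\eqref{eq:colour}. Thus $a=c$ and the solution is trivial.

Finally, suppose that no term lies in $M_0$, and let $i,j,i',j'\in L$ be the layers
of $a,b,c,d$. If $\{i,j\}=\{i',j'\}$, we may assume that $i=i'$ and $j=j'$. For
$i=j$ the solution is trivial, since $S$ is a Sidon set. For $i\ne j$ the vector
$a-c=d-b$ lies on two different lines through the origin. It is therefore zero, and
the solution is again trivial.

Hence every non-trivial solution has all its terms outside $M_0$ and satisfies
$\{i,j\}\ne\{i',j'\}$. For such layers, some $v_\ell$ has coefficient $\pm1$ or
$\pm2$ in $v_i+v_j-v_{i'}-v_{j'}$. As $p$ is odd, this vector is uniformly
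distributed in $\F_q^2$. Any such choice of four layers and four elements of $S$
therefore gives a solution with probability $q^{-2}$. The expected number of
non-trivial solutions is at most
\[
(hp^k)^4q^{-2}=h^4 .
\]
Fix vectors $v_\ell$ for which there are at most $h^4$ of them, and delete one point
from each. The remaining points form a Sidon set of the required size.
\end{proof}

\begin{cor}\label{cor:layers}
For fixed $p$ and $n\equiv1\bmod4$ we have
\[
s(p,n)\ge p^{(n-1)/2}+\frac{p-12}{8}\,p^{(n-1)/4}-O(1).
\]
\end{cor}

The second term in Theorem~\ref{thm:general} is less than
$(4/\pi)\sqrt p\cdot p^{(n-1)/4}$. So for $p\ge131$ and large $n\equiv1\bmod4$,
Corollary~\ref{cor:layers} gives larger Sidon sets than all the sections $H_b$
and $C_b$.

\section{Summary and Table}\label{sec:summary}

For every odd prime $p$ and all large odd $n$, we have constructed Sidon sets in
$\F_p^n$ whose size exceeds $p^{(n-1)/2}$ by at least a constant multiple of
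$p^{n/4}$. Sections of conics work for all $p$. For large $p$ and
$n\equiv1\bmod4$, the construction with two layers is better.

Table~\ref{tab} lists the values for $p=3$. Theorem~\ref{thm:ternary} gives the
maximum size for $n=3$, misses it by one for $n=5$, and matches the example of size
$33$ for $n=7$. For every odd $n\ge9$ it improves the bound of \cite{HTW}.

It remains open whether there is an odd prime $p$ for which
$s(p,n)/p^{(n-1)/2}$ stays bounded away from $1$ for infinitely many odd $n$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}rccccccc@{}}
\toprule
$n$ & 3 & 5 & 7 & 9 & 11 & 13 & 15\\
\midrule
Upper bound \eqref{eq:trivial} & 5 & 16 & 47 & 140 & 421 & 1263 & 3788\\
Lower bound of Proposition~\ref{prop:HTW} & 4 & 10 & 28 & 82 & 244 & 730 & 2188\\
Examples in \cite{HTW} & 5 & 13 & 33 & & & & \\
\midrule
Theorem~\ref{thm:ternary} & 5 & 12 & 33 & \textbf{91} & \textbf{261} & \textbf{760} & \textbf{2241}\\
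\bottomrule
\end{tabular}
\caption{Bounds for Sidon sets in $\F_3^n$ with $n$ odd.}\label{tab}
\end{table}

\end{document}
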